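\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ov}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title[Andrews' theorems for overpartitions]{A full refinement and a splitting bijection for the overpartition versions of Andrews' theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse extended Andrews' two generalisations of Schur's theorem to overpartitions, and then unified them in an identity with $r$ primary colours and one parameter counting the non-overlined parts. We refine this identity by giving each primary colour its own such parameter. The result also contains the asymmetric identities of Lovejoy and Velenik. We then prove that the two sides are related by a bijection which does nothing but break each part into its primary constituents. This follows from a stronger fact: the overpartitions with difference conditions index a basis of a free supercommutative algebra. Finally, we show that the refinement cannot be obtained by a rule that looks at one part at a time.
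\end{abstract}

\maketitle

\section{Introduction}

An overpartition is a partition in which each integer may have its first occurrence overlined. Schur's theorem \cite{Schur} says that the partitions of $n$ into distinct parts prime to $3$ are equinumerous with those whose parts differ by at least $3$, and by at least $6$ when both are multiples of $3$. Andrews \cite{An68,An69} embedded it in two infinite families of identities, and Lovejoy \cite{Lo05} extended it to overpartitions. Our starting point is Dousse's overpartition version of Andrews' second family.

Take positive integers $a(1),\dots,a(r)$, each larger than the sum of the previous ones, and an integer $N\ge a(1)+\dots+a(r)$ with $N>a(r)$. If $\alpha$ is a non-empty sum of distinct $a(j)$'s, write $w(\alpha)$ for the number of its summands and $v(\alpha)$ for the smallest one.

\begin{theorem}[Dousse \cite{Do17}]\label{th:dil}
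Let $F(k,n)$ count the overpartitions of $n$ with $k$ non-overlined parts in which every part is congruent to some $-a(j)$ modulo $N$. Let $G(k,n)$ count the overpartitions $\lambda_1+\dots+\lambda_s$ of $n$ with $k$ non-overlined parts such that each $\lambda_i\equiv-\alpha_i \pmod N$ for a sum $\alpha_i$ as above, and
\[
\lambda_i-\lambda_{i+1}\ge N\bigl(w(\alpha_i)-1+\chi_{i+1}\bigr)+v(\alpha_i)-\alpha_i,
\qquad \lambda_s\ge N\bigl(w(\alpha_s)-1\bigr).
\]
Here $\chi_i$ is $1$ if $\lambda_i$ is overlined and $0$ otherwise. Then $F(k,n)=G(k,n)$.
\end{theorem}

(We give the difference condition in the form in which it is restated in \cite{Do16}.)

The strongest known versions use the weighted words of Alladi and Gordon \cite{AG}. A \emph{colour} is a non-empty subset $S$ of $[r]=\{1,\dots,r\}$, and it is \emph{primary} if $|S|=1$. A \emph{part} has a size $m\ge0$ and a colour $S$, and it is either overlined ($\chi=1$, written $\ov m_S$) or not ($\chi=0$, written $m_S$). Put $\delta(S,T)=1$ if $\max S<\min T$, and $\delta(S,T)=0$ otherwise. Let $\cE$ be the set of finite sequences $\lambda=(\lambda_1,\dots,\lambda_s)$ of parts whose sizes, colours and overlines satisfy
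\begin{equation}\label{eq:diff}
m_i-m_{i+1}\ge |S_{i+1}|-1+\chi_{i+1}+\delta(S_i,S_{i+1})\qquad(1\le i<s).
\end{equation}
We write $|\lambda|=\sum_i m_i$ and $u^\lambda=\prod_i\prod_{c\in S_i}u_c$, and we let $k(\lambda)$ be the number of non-overlined parts. We also write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(q)_n=(q;q)_n$.

\begin{theorem}[Dousse \cite{Do16}]\label{th:dousse}
We have
\[
\sum_{\lambda\in\cE}u^\lambda d^{k(\lambda)}q^{|\lambda|}=\prod_{c=1}^r\frac{(-u_c;q)_\infty}{(du_c;q)_\infty}.
\]
\end{theorem}

The case $d=0$ is due to Corteel and Lovejoy \cite{CL}. Dilations of Theorem~\ref{th:dousse} give both of Andrews' families and their overpartition versions. More recently, Velenik extended to all $r$ one of two asymmetric identities which Lovejoy \cite{Lo17} had found for $r=2$. In our normalisation her result is the following.

\begin{theorem}[Velenik \cite{Ve}]\label{th:velenik}
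Let $\cE'$ consist of those $\lambda\in\cE$ in which all parts after the first $n_1$ are overlined, where $n_1$ is the number of $i$ with $1\in S_i$. Then
\[
\sum_{\lambda\in\cE'}u^\lambda d^{k(\lambda)}q^{|\lambda|}=\frac{\prod_{c=1}^r(-u_c;q)_\infty}{(du_1;q)_\infty}.
\]
\end{theorem}

Both products are specialisations of
\begin{equation}\label{eq:prod}
\prod_{c=1}^r\frac{(-u_c;q)_\infty}{(d_cu_c;q)_\infty}.
\end{equation}
This is the generating function for the set $\cD$ of finite multisets of primary parts with no repeated overlined part, where $d_c$ counts the non-overlined parts of colour $\{c\}$. Our first result finds all $r$ parameters $d_c$ on $\cE$, by attaching a label in $[r]$ to every part.

Given $\lambda\in\cE$, write down the elements of $S_1$ in increasing order, then those of $S_2$, and so on. This gives a word $W=W(\lambda)$. An \emph{ascent} of $W$ is a position $p$ with $W_p<W_{p+1}$, and a \emph{run} is a maximal strictly increasing factor. Let $\rho_c$ and $\sigma_c$ be the numbers of runs and of ascents of the word that remains when the letters larger than $c$ are deleted. Put $\rho=\rho_r$, $\sigma=\sigma_r$ and
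\[
f(i)=\min\{c:\rho_c\ge i\}\quad(1\le i\le\rho),\qquad
g(p)=\min\{c:\sigma_c\ge p\}\quad(1\le p\le\sigma).
\]
Number the ascents of $W$ by $1,\dots,\sigma$ from right to left. Let $b_1>\dots>b_t$ be the numbers of those which lie between two consecutive parts of $\lambda$. Then $s=\rho+t$, and the \emph{labels} of $\lambda_1,\dots,\lambda_s$ are
\[
(\ell_1,\dots,\ell_s)=\bigl(f(1),\dots,f(\rho),g(b_1),\dots,g(b_t)\bigr).
\]
For instance, $\lambda=(\ov5_{1},3_{23},\ov1_{12},0_{3})$ has $W=123123$. Here $f=(1,1)$, $g=(2,2,3,3)$ and $(b_1,b_2)=(4,1)$, so the labels are $1,1,3,2$.

\begin{theorem}\label{th:main}
We have
\begin{equation}\label{eq:main}
\sum_{\lambda\in\cE}u^\lambda q^{|\lambda|}\prod_{i:\,\chi_i=0}d_{\ell_i}=\prod_{c=1}^r\frac{(-u_c;q)_\infty}{(d_cu_c;q)_\infty}.
\end{equation}
\end{theorem}

Taking all $d_c$ equal gives Theorem~\ref{th:dousse}. The label $1$ is carried exactly by the first $\rho_1=n_1$ parts, so taking $d_2=\dots=d_r=0$ gives Theorem~\ref{th:velenik}. In the same way, any subset of the denominators can be kept. Our proof does not use these two theorems.

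As the example shows, $\ell_i$ need not belong to $S_i$. It is natural to ask for labels that do, and even for a bijection $\cE\to\cD$ that explains them. To \emph{split} a part of size $m$ and colour $S$ is to replace it by $|S|$ primary parts, one for each $c\in S$, whose sizes add up to $m$. All the new parts are overlined if the old one was; otherwise exactly one of them is non-overlined. A \emph{splitting} of $\lambda$ is a multiset obtained by splitting each of its parts. Primary parts are therefore left unchanged.

\begin{theorem}\label{th:split}
There is a bijection $\theta:\cE\to\cD$ such that $\theta(\lambda)$ is a splitting of $\lambda$ for every $\lambda$. In particular, \eqref{eq:main} also holds for a labelling in which $\ell_i\in S_i$ for every non-overlined part.
\end{theorem}

In the setting of Theorem~\ref{th:dil}, this gives the following.

\begin{corollary}\label{cor:dil}
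There is a bijection from the overpartitions counted by $G(k,n)$ to those counted by $F(k,n)$ which writes each part $\lambda_i$ as a sum of $w(\alpha_i)$ positive parts, one congruent to $-a(j)$ modulo $N$ for each summand $a(j)$ of $\alpha_i$. Exactly one of these is non-overlined if $\lambda_i$ is non-overlined, and none otherwise.
\end{corollary}

For example, let $N=7$ and $(a(1),a(2),a(3))=(1,2,4)$. For $n=8$ the bijection fixes $5+3$ and $\ov5+3$, and sends $\ov8$ to $\ov5+\ov3$ and $8$ to $5+\ov3$. In the case of Schur's theorem, the corollary says that one can pass bijectively from one side to the other by cutting each multiple of $3$ in two and touching no other part. For $n=12$, we send $12$ to $7+5$ and $9+3$ to $(5+4)+(2+1)$, and we fix the other four partitions. The bijections of \cite{AG,Br,CL} change the sizes of the other parts as well, and we have not found this statement in the literature even in Schur's case.

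Section~\ref{sec:word} proves Theorem~\ref{th:main} by summing over the overpartitions with a given word. Section~\ref{sec:basis} shows that $\cE$ indexes a basis of an algebra with Hilbert series \eqref{eq:prod}, and deduces Theorem~\ref{th:split} and Corollary~\ref{cor:dil}. Section~\ref{sec:local} shows that for $r\ge2$ no labelling depending only on the size and colour of a part satisfies \eqref{eq:main}.

\section{The generating function for a fixed word}\label{sec:word}

For a word $W$ of length $n$, let $\comaj W$ be the sum of $n-p$ over the positions $1\le p<n$ which are not ascents. Note that $n=\rho+\sigma$, and that $\rho$, $\sigma$, $f$ and $g$ depend only on $W$.

\begin{lemma}\label{lem:word}
For every word $W$ on $[r]$, the sum of $q^{|\lambda|}\prod_{i:\,\chi_i=0}d_{\ell_i}$ over the $\lambda\in\cE$ with $W(\lambda)=W$ is equal to
\[
\Psi_W:=\frac{q^{\comaj W}}{(q)_n}\prod_{i=1}^{\rho}\bigl(1+d_{f(i)}q^{1-i}\bigr)\prod_{p=1}^{\sigma}\bigl(1+d_{g(p)}q^{p}\bigr).
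\]
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. A sequence of colours with word $W$ is obtained by cutting $W$ at every non-ascent and at an arbitrary set of ascents, numbered $b_1>\dots>b_t$. It has $s=\rho+t$ colours.

Fix the colours and the overlines, and let $\Delta_i$ be the right-hand side of \eqref{eq:diff}. The generating function for the sizes is then $q^{\sum_i i\Delta_i}/(q)_s$. If all parts are overlined, the exponent is
\begin{equation}\label{eq:energy}
\sum_{i=1}^{s-1}i\,|S_{i+1}|+\sum_{i=1}^{s-1}i\,\delta(S_i,S_{i+1}).
\end{equation}
The first sum adds up, over all cuts, the number of letters to the right of the cut. The cuts at non-ascents thus contribute $\comaj W$ to \eqref{eq:energy}.

Suppose that the cut at the ascent $b_j$ separates $S_i$ from $S_{i+1}$. To its right there are $s-i$ parts and $b_j-1-(t-j)$ uncut positions, and the number of letters there is the sum of these two numbers. This cut also contributes $i$ to the second sum. Its total contribution is therefore
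\[
(s-i)+(b_j-1-t+j)+i=b_j+\rho+j-1 .
\]

Removing the overline from $\lambda_i$ multiplies the weight by $d_{\ell_i}q^{1-i}$. Writing $x_p=d_{g(p)}$, we find that the required sum is
\[
q^{\comaj W}\,T(\rho,\sigma)\prod_{i=1}^\rho\bigl(1+d_{f(i)}q^{1-i}\bigr),
\]
where
\[
T(\rho,\sigma)=\sum_{t\ge0}\ \sum_{\sigma\ge b_1>\dots>b_t\ge1}\frac1{(q)_{\rho+t}}\prod_{j=1}^tq^{b_j}\bigl(q^{\rho+j-1}+x_{b_j}\bigr).
\]
We show by induction on $\sigma$ that $T(\rho,\sigma)=\prod_{p=1}^\sigma(1+x_pq^p)/(q)_{\rho+\sigma}$, for all $\rho$ and arbitrary $x_p$. This is clear for $\sigma=0$. Separating the terms with $b_1=\sigma$ gives
\begin{align*}
T(\rho,\sigma)&=T(\rho,\sigma-1)+q^\sigma(q^\rho+x_\sigma)\,T(\rho+1,\sigma-1)\\
&=\frac{\prod_{p<\sigma}(1+x_pq^p)}{(q)_{\rho+\sigma}}\Bigl(1-q^{\rho+\sigma}+q^{\rho+\sigma}+x_\sigma q^\sigma\Bigr),
\end{align*}
as required.
\end{proof}

After reversing the alphabet, \eqref{eq:energy} is $\binom s2$ plus the major index of the ordered multiset partition $S_1|\cdots|S_s$, in the sense of Remmel and Wilson \cite{RW,Wi}. We shall not need their results.

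Let $\Phi_W(x)$ be the value of $\Psi_W$ when all the $d_c$ are equal to $x$, that is,
\[
\Phi_W(x)=\frac{q^{\comaj W}}{(q)_n}\prod_{i=1-\rho}^{\sigma}(1+xq^i).
\]
The next lemma is an instance of the shuffle argument for $P$-partitions \cite{St}.

\begin{lemma}\label{lem:shuffle}
Let $V$ be a word not containing the letter $c$, and let $k\ge0$. Then
\[
\sum_W\Phi_W(x)=\Phi_V(x)\,\frac{\prod_{i=0}^{k-1}(q^i+x)}{(q)_k},
\]
where $W$ runs over the words obtained by inserting $k$ copies of $c$ into $V$.
\end{lemma}

\begin{proof}
The fraction on the right is $\Phi_{c^k}(x)$. Both sides are polynomials in $x$, so it is enough to treat $x=-q^M$ for all large integers $M$.

For a word $W$ of length $n$, we have $\Phi_W(-q^M)=q^{\comaj W}{M+\sigma\brack n}_q$. This is the sum of $q^{\nu_1+\dots+\nu_n}$ over the sequences $0\le\nu_1\le\dots\le\nu_n<M$ which increase strictly at every non-ascent of $W$. Equivalently, it counts the sets of pairs $(\nu,\text{letter})$, with $0\le\nu<M$, whose letters spell $W$ when the pairs are listed in lexicographic order. Separating the pairs with letter $c$ from the others gives $\sum_W\Phi_W(-q^M)=\Phi_V(-q^M)\Phi_{c^k}(-q^M)$.
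\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a non-empty word, $\rho$ is the least number of strictly increasing factors into which it can be cut, and $\sigma+1$ is the least number of weakly decreasing ones. Deleting letters therefore increases neither $\rho$ nor $\sigma$.

Let $V$ be a word on $[c-1]$, and let $W$ be obtained from it by inserting $k$ copies of $c$. By the above, the functions $f$ and $g$ of $W$ extend those of $V$, and all their new values are equal to $c$. Hence $\Psi_W/\Psi_V=\Phi_W(d_c)/\Phi_V(d_c)$, and Lemma~\ref{lem:shuffle} gives
\[
\sum_W\Psi_W=\Psi_V\,\frac{\prod_{i=0}^{k-1}(q^i+d_c)}{(q)_k}.
\]
Multiply by $u_c^k$ and sum over $k$. By the $q$-binomial theorem, the factor of $\Psi_V$ becomes $(-u_c;q)_\infty/(d_cu_c;q)_\infty$. Doing this for $c=1,\dots,r$ and using Lemma~\ref{lem:word} proves \eqref{eq:main}.
\end{proof}

The proof never uses that $c$ is larger than the letters of $V$. Hence the letters may be introduced in any of the $r!$ orders when defining $f$ and $g$, with \eqref{eq:diff} unchanged. For $r=2$, the opposite order with $d_1=0$ gives the second asymmetric identity of \cite{Lo17}.

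\section{A monomial basis}\label{sec:basis}

Let $\cA$ be the tensor product, over $\Q$, of the exterior algebra on odd generators $\psi_c(i)$ and the polynomial algebra on even generators $\phi_c(i)$, where $c\in[r]$ and $i\ge0$. If $\psi_c(i)$ stands for the part $\ov i_c$ and $\phi_c(i)$ for the part $i_c$, then the monomials of $\cA$ form a basis indexed by $\cD$.

For $j=0,1$, let $\partial_j$ be the odd derivation of $\cA$ with $\partial_j\psi_c(i)=\phi_c(i+j)$ and $\partial_j\phi_c(i)=0$. Checking on generators shows that $\partial_0^2=0$ and $\partial_0\partial_1=-\partial_1\partial_0$. For $S=\{c_1<\dots<c_k\}$, put
\[
X_S(m)=\sum_{i_1+\dots+i_k=m}\psi_{c_1}(i_1)\cdots\psi_{c_k}(i_k),\qquad Y_S(m)=\partial_0X_S(m).
\]
In particular $X_\emptyset(0)=1$, and $X_\emptyset(m)=0$ for $m>0$. Define
\[
Z(\ov m_S)=X_S(m),\qquad Z(m_S)=Y_S(m),\qquad Z(\lambda)=Z(\lambda_1)\cdots Z(\lambda_s).
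\]
Every monomial which occurs in $Z(\lambda)$ corresponds to a splitting of $\lambda$.

\begin{theorem}\label{th:basis}
The elements $Z(\lambda)$, $\lambda\in\cE$, form a basis of $\cA$.
\end{theorem}

We use quadratic relations to remove forbidden pairs of parts. This strategy is familiar from the vertex operator approach to partition identities \cite{LW,FS}.

Let $P$ be a part of size $m$ and colour $S$. Its \emph{height} and its \emph{key} are
\[
\hgt(P)=m+|S|-1+\chi,\qquad \kappa(P)=\Bigl(\hgt(P),\ m,\ \sum_{c\in S}c\Bigr).
\]
Keys are compared lexicographically. Let $J(P)$ be the ideal generated by the $Z(P')$ with $\kappa(P')>\kappa(P)$. It is spanned by the products $Z(P')\xi$ with $\kappa(P')>\kappa(P)$ and $\xi\in\cA$. If $P'$ is a part of colour $T$, then the pair $(P,P')$ violates \eqref{eq:diff} exactly when
\[
\hgt(P')+\delta(S,T)>m.
\]
We then call the pair \emph{forbidden}.

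For $S\ne\emptyset$, the definitions give
\begin{align}
Y_S(0)&=\sum_{c\in S}\pm\,\phi_c(0)X_{S\setminus c}(0),\label{eq:Y0}\\
\partial_1X_S(m)&=Y_S(m+1)+\sum_{c\in S}\pm\,\phi_c(0)X_{S\setminus c}(m+1).\label{eq:D}
\end{align}
Indeed, $\partial_1X_S(m)$ consists of those terms of $Y_S(m+1)$ in which the factor $\phi_c(i)$ has $i\ge1$.

\begin{lemma}\label{lem:der}
For every part $P$, we have $\partial_1Z(P)\in J(P)$ and $\partial_1J(P)\subset J(P)$. Moreover, $\partial_0J(\ov m_S)\subset J(m_S)$.
\end{lemma}

\begin{proof}
The parts $(m+1)_S$ and $\ov{m+1}_{S\setminus c}$ have the same height as $\ov m_S$ and a larger size. So $\partial_1X_S(m)\in J(\ov m_S)$ by \eqref{eq:D}. Applying $\partial_0$ to \eqref{eq:D} gives
\[
\partial_1Y_S(m)=\sum_{c\in S}\pm\,\phi_c(0)Y_{S\setminus c}(m+1),
\]
which lies in $J(m_S)$ for the same reason. This proves the first claim, and the second follows by the Leibniz rule.

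Removing an overline lowers the key by $(1,0,0)$. Thus $J(\ov m_S)\subset J(m_S)$, and $\partial_0$ sends each generator of $J(\ov m_S)$ to $0$ or to a generator of $J(m_S)$. The Leibniz rule gives the last claim.
\end{proof}

The basic relations come from symmetric polynomials. For $I\subset[n]$, let $h_i(I)$ be the complete homogeneous symmetric polynomial of degree $i$ in the variables $z_p$, $p\in I$. In particular $h_i(\emptyset)=0$ for $i>0$. Write $h_i=h_i([n])$, and let $e_i$ be the elementary symmetric polynomial of degree $i$ in $z_1,\dots,z_n$.

\begin{lemma}\label{lem:poly}
Let $n>k\ge1$ and $m,j\ge0$. Let $L\subset\Q[z_1,\dots,z_n]$ be spanned by the products $h_i(I)\,\xi$, where $I\neq\emptyset$, $\xi\in\Q[z_p:p\notin I]$, and $(i+|I|,i)>(m+k,m)$ lexicographically.
\begin{enumerate}
\item If $j+n>m+k$, then $h_m(I)h_j(I^c)\in L$ whenever $|I|=k$.
\item If $j+n=m+k$, then $\sum_{|I|=k}h_m(I)h_j(I^c)\in L$.
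\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subset L$ be spanned by the products with $i+|I|>m+k$. For $p\in I$ we have
\begin{equation}\label{eq:z}
z_ph_i(I)=h_{i+1}(I)-h_{i+1}(I\setminus p).
\end{equation}
This shows that $H$ and $L$ are ideals. It also shows that $z_ph_m(I)\in L$ when $|I|=k$ and $p\in I$. Since $h_j-h_j(I^c)$ lies in the ideal generated by the $z_p$ with $p\in I$, we obtain
\begin{equation}\label{eq:cong}
h_m(I)h_j(I^c)\equiv h_m(I)h_j\pmod L\qquad(|I|=k).
\end{equation}
In case (1) we have $h_j\in H$, and we are done.

In case (2), put $b=n-k=m-j\ge1$. Repeated use of \eqref{eq:z} gives
\[
h_j\prod_{p\in K}z_p\equiv(-1)^{|K|}h_{j+|K|}(K^c)\pmod H
\]
for every $K\subset[n]$. Summing over the $K$ of cardinality $i$, we get
\[
e_ih_j\equiv(-1)^i\sum_{|I|=n-i}h_{j+i}(I)\pmod H.
\]
For $i>b$, this shows that $e_ih_j\in L$. For $i=b$, together with \eqref{eq:cong}, it shows that the sum in (2) is congruent to $\pm e_bh_j^2$ modulo $L$.

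Now multiply the identity $\sum_{i=0}^m(-1)^ie_ih_{m-i}=0$ by $h_j$. The terms with $i<b$ lie in $L$, because $m-i>j$ and so $h_{m-i}\in H$. The terms with $i>b$ lie in $L$, because $e_ih_j\in L$. The remaining term is $\pm e_bh_j^2$, which therefore lies in $L$ too.
\end{proof}

\begin{lemma}\label{lem:straight}
If $(P,P')$ is forbidden, then $Z(P)Z(P')\in J(P)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $P=\ov m_S$ and $P'=\ov j_T$.} Write $S=\{c_1<\dots<c_k\}$ and $T=\{c_{k+1}<\dots<c_n\}$; these sets may intersect. Define a linear map $\pi:\Q[z_1,\dots,z_n]\to\cA$ by
\[
\pi(z_1^{i_1}\cdots z_n^{i_n})=\psi_{c_1}(i_1)\cdots\psi_{c_n}(i_n).
\]
Let $\xi\in\Q[z_p:p\notin I]$. If two of the letters $c_p$, $p\in I$, are equal, then $\pi(h_i(I)\xi)=0$ by antisymmetry. Otherwise these letters form a colour $S'$, and $\pi(h_i(I)\xi)$ is a multiple of $X_{S'}(i)$. The part $\ov i_{S'}$ has height $i+|I|$ and size $i$. Hence $\pi(L)\subset J(P)$.

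If $j+|T|>m$, then Lemma~\ref{lem:poly}(1) with $I=[k]$ gives $X_S(m)X_T(j)\in J(P)$. Otherwise $j+|T|=m$ and $\delta(S,T)=1$, so that $c_1<\dots<c_n$. With $U=S\cup T$, Lemma~\ref{lem:poly}(2) gives
\[
\sum_{S'\subset U,\ |S'|=k}\pm X_{S'}(m)X_{U\setminus S'}(j)\in J(P).
\]
The set $S$ consists of the $k$ smallest elements of $U$. Every other $S'$ has a larger sum, so $X_{S'}(m)\in J(P)$. The term with $S'=S$ therefore lies in $J(P)$ as well.

\emph{Case 2: $P=\ov m_S$ and $P'=j_T$.} Suppose that $|T|\ge2$ and $c\in T$. The part $\ov j_{T\setminus c}$ has the same height as $P'$, and $\delta(S,T\setminus c)\ge\delta(S,T)$. By Case 1,
\begin{equation}\label{eq:aux}
X_S(m)X_{T\setminus c}(j)\in J(P).
\end{equation}
This also holds, trivially, when $|T|=1$ and $j\ge1$.

If $j\ge1$, then $\ov{j-1}_T$ has the same height as $P'$, so $X_S(m)X_T(j-1)\in J(P)$ by Case 1. Applying $\partial_1$ and using Lemma~\ref{lem:der}, we get $X_S(m)\,\partial_1X_T(j-1)\in J(P)$. By \eqref{eq:D} and \eqref{eq:aux}, it follows that $X_S(m)Y_T(j)\in J(P)$.

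If $j=0$ and $|T|\ge2$, the same conclusion follows from \eqref{eq:Y0} and \eqref{eq:aux}.

Finally, let $j=0$ and $T=\{c\}$. The pair is forbidden only if $m=0$ and $\max S<c$. With $U=S\cup\{c\}$, equation \eqref{eq:Y0} gives
\[
\pm X_S(0)\phi_c(0)=Y_U(0)+\sum_{c'\in S}\pm\,\phi_{c'}(0)X_{U\setminus c'}(0).
\]
The parts $0_U$ and $\ov0_{U\setminus c'}$ have the same height and size as $P$, and their colours have larger sums. So the right-hand side lies in $J(P)$.

\emph{Case 3: $P=m_S$.} The pair $(\ov m_S,P')$ is also forbidden, so $X_S(m)Z(P')\in J(\ov m_S)$ by the first two cases. Applying $\partial_0$ and using Lemma~\ref{lem:der}, we get
\[
Y_S(m)Z(P')\pm X_S(m)\,\partial_0Z(P')\in J(P).
\]
Since $\hgt(\ov m_S)>\hgt(P)$, we have $X_S(m)\in J(P)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
Grade $\cA$ by giving $\psi_c(i)$ the weight $u_cq^i$ and $\phi_c(i)$ the weight $du_cq^i$. The homogeneous components are finite-dimensional, and $Z(\lambda)$ has weight $u^\lambda d^{k(\lambda)}q^{|\lambda|}$. By Theorem~\ref{th:main} with all $d_c=d$, the number of $\lambda\in\cE$ of a given weight equals the dimension of the corresponding component. It is therefore enough to show that the span $\mathcal B$ of the $Z(\lambda)$ is all of $\cA$.

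We use induction on the total degree in $u_1,\dots,u_r$, starting from $1\in\mathcal B$. Fix a component of positive degree. It is spanned by the products $Z(P)\xi$ that it contains, with $\xi$ homogeneous, and only finitely many parts $P$ occur in them. We show that these products lie in $\mathcal B$ by downward induction on $\kappa(P)$.

Since $\xi$ has smaller degree, we may assume that $\xi=Z(\mu)$ with $\mu\in\cE$. If $\mu$ is empty or $(P,\mu_1)$ is not forbidden, then $(P,\mu_1,\mu_2,\dots)\in\cE$, and so $Z(P)\xi\in\mathcal B$. Otherwise, Lemma~\ref{lem:straight} writes $Z(P)\xi$ as a sum of products $Z(P')\xi'$ in the same component, with $\kappa(P')>\kappa(P)$. These lie in $\mathcal B$ by the downward induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
In each homogeneous component, consider the matrix which expresses the $Z(\lambda)$ in the monomial basis. It is square and invertible by Theorem~\ref{th:basis}, so the expansion of its determinant has a non-zero term. This term matches each $\lambda$ with a different monomial $\theta(\lambda)$ occurring in $Z(\lambda)$, and such a monomial is a splitting of $\lambda$.

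For the last statement, fix for each $\lambda$ a way of splitting it into $\theta(\lambda)$. Label each non-overlined part of $\lambda$ by the colour of its non-overlined piece.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dil}]
As in \cite[Section 2]{Do16}, send a part of size $m$ and colour $S$ to the integer
\[
N(m+|S|)-\alpha,\qquad\text{where }\alpha=\sum_{c\in S}a(r+1-c),
\]
and keep its overline. This identifies $\cD$ with the overpartitions counted by $F$. The difference condition of Theorem~\ref{th:dil} becomes
\[
N\bigl(m_i-m_{i+1}-|S_{i+1}|+1-\chi_{i+1}\bigr)\ge v(\alpha_i)-\alpha_{i+1}.
\]
The right-hand side lies strictly between $-N$ and $N$, and it is positive exactly when $\delta(S_i,S_{i+1})=1$. So this condition is \eqref{eq:diff}. The condition on the last part becomes $m_s\ge0$. Thus $\cE$ is identified with the overpartitions counted by $G$. The image of a part is the sum of the images of its pieces, so Theorem~\ref{th:split} gives the result.
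\end{proof}

The same dilation turns \eqref{eq:main} into a refinement of Theorem~\ref{th:dil} which records, for each $j$, the numbers of overlined and of non-overlined parts congruent to $-a(j)$.

\section{Local rules}\label{sec:local}

In both of our labellings, the label of a part depends on the rest of the overpartition. This cannot be avoided.

\begin{proposition}\label{prop:nolabel}
If $r\ge2$, no labelling in which $\ell_i$ depends only on $m_i$ and $S_i$ satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
Suppose that there is one. The coefficient of $u_c$ shows that $m_c$ has label $c$.

The coefficient of $u_1u_2d_2$ in the product is $1/(1-q)^2$. The overpartitions with two parts contribute $2q/(q)_2$ to it, which leaves $1/(1-q^2)$. Hence $m_{12}$ has label $2$ exactly when $m$ is even. The five elements
\[
(2_2,\ov1_1,\ov0_1),\quad(\ov2_1,1_2,\ov0_1),\quad(\ov2_1,\ov1_1,0_2),\quad(\ov3_1,0_{12}),\quad(2_{12},\ov1_1)
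\]
of $\cE$ then all have weight $u_1^2u_2d_2q^3$. But the coefficient of this monomial in the product is $4$.
\end{proof}

One might instead build the labels into the colours and change the difference conditions. This fails too. By a \emph{local system} we mean a set of colours $\gamma$, together with integers $\beta(\gamma)$ and $\Delta(\gamma,\gamma')$. Each colour is weighted by a non-constant monomial in $x$ and $y$, and only finitely many colours have any given weight. The system counts the sequences of coloured integers with $m_i-m_{i+1}\ge\Delta(\gamma_i,\gamma_{i+1})$ and $m_s\ge\beta(\gamma_s)$.

\begin{proposition}\label{prop:nosystem}
Suppose that a local system has generating function $(-x;q)_\infty/(y;q)_\infty$ and has no colour of weight $x^2$ or $y^2$. Then the number of colours of weight $xy$ is divisible by $3$.
\end{proposition}

\begin{proof}
A sequence of $s$ colours contributes a power of $q$ divided by $(q)_s$. The terms of degree one show that there is exactly one colour of weight $x$ and one of weight $y$, both with $\beta=0$. We call them $x$ and $y$. The coefficients of $x^2$ and $y^2$ give $\Delta(x,x)=1$ and $\Delta(y,y)=0$.

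Put $a=\Delta(x,y)$ and $b=\Delta(y,x)$. The coefficient of $xy$ gives
\[
q^a+q^b+(1-q^2)\sum_{\gamma}q^{\beta(\gamma)}=1+q,
\]
where $\gamma$ runs over the $K$ colours of weight $xy$. Differentiating at $q=1$ gives $a+b=2K+1$.

Let $\omega$ be a primitive cube root of unity. The coefficients of $x^2y$ and $xy^2$ in the product have no pole at $q=\omega$, and neither do the contributions of sequences with at most two parts. The sequences with three parts must therefore satisfy
\[
\omega^{1+2a}+\omega^{a+2b}+\omega^{b+2}=0,\qquad \omega^{a}+\omega^{b+2a}+\omega^{2b}=0.
\]
In each sum the three exponents must be distinct modulo $3$. The first sum gives $a+b\not\equiv2$, and the second gives $a+b\not\equiv0$. Hence $2K+1\equiv1\pmod3$.
\end{proof}

Suppose now that each non-overlined colour $S$ is given a fixed label in $S$, or is replaced by several copies with different labels in $S$. By symmetry, we may assume that $\{1,2\}$ occurs with label $2$. Keep only the colours whose weight is a monomial in $x=u_1$ and $y=d_2u_2$. Exactly one of them has weight $xy$, and none has weight $x^2$ or $y^2$. By Proposition~\ref{prop:nosystem}, no choice of minimal differences produces \eqref{eq:prod}.

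Local identities with independent parameters do exist once a letter may be repeated inside a colour. Let $\prec$ be any binary relation on a finite alphabet. Call a non-empty word $c_1\cdots c_k$ a colour if $c_p\prec c_{p+1}$ for all $p$. Put $\delta(S,T)=1$ if the concatenation $ST$ is a colour, and $\delta(S,T)=0$ otherwise. Konan \cite{Ko} has a different identity for an arbitrary relation, with colours of length at most two.

\begin{proposition}\label{prop:relation}
For every word $W$ of length $n$, the following two families have the same generating function by size:
\begin{enumerate}
\item the sequences of coloured non-negative integers with $S_1\cdots S_s=W$ and $m_i-m_{i+1}\ge|S_{i+1}|+\delta(S_i,S_{i+1})$;
\item the sequences $0\le\nu_1\le\dots\le\nu_n$ with $\nu_p<\nu_{p+1}$ whenever $W_p\not\prec W_{p+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $p$ an ascent if $W_p\prec W_{p+1}$. When all $d_c=0$, the proof of Lemma~\ref{lem:word} uses only the set of ascents. So both generating functions equal $q^{\comaj W}/(q)_n$.
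\end{proof}

For example, order letters $x_i$ and $y_j$ totally and strictly, and add the relations $y_j\prec y_j$. Summing over $W$ then gives the product $\prod_i(-x_i;q)_\infty/\prod_j(y_j;q)_\infty$.

\section{Conclusion}

We have obtained the full $r$-parameter refinement of Theorem~\ref{th:dousse} in two forms. The labels of Theorem~\ref{th:main} are explicit, but need not belong to the colours of their parts. The labels of Theorem~\ref{th:split} do belong to them. They can be computed by linear algebra in each weight, but we have no closed description of them or of the bijection $\theta$. By Proposition~\ref{prop:nolabel}, such a description cannot treat the parts one at a time.

Dousse \cite{Do17} asked whether her identities are connected with representation theory. Theorem~\ref{th:basis} gives one connection, since $\cA$ is the Fock space generated by the creation operators of $r$ free fermions and $r$ free bosons. We do not know whether G\"ollnitz's theorem, whose compound parts involve only two of three primary colours, admits a similar basis and a splitting bijection.

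\begin{thebibliography}{99}

\bibitem{AG} K. Alladi and B. Gordon, \emph{Generalizations of Schur's partition theorem}, Manuscripta Math. \textbf{79} (1993), 113--126.

\bibitem{An68} G. E. Andrews, \emph{A new generalization of Schur's second partition theorem}, Acta Arith. \textbf{14} (1968), 429--434.

\bibitem{An69} G. E. Andrews, \emph{A general theorem on partitions with difference conditions}, Amer. J. Math. \textbf{91} (1969), 18--24.

\bibitem{Br} D. M. Bressoud, \emph{A combinatorial proof of Schur's 1926 partition theorem}, Proc. Amer. Math. Soc. \textbf{79} (1980), 338--340.

\bibitem{CL} S. Corteel and J. Lovejoy, \emph{An iterative-bijective approach to generalizations of Schur's theorem}, European J. Combin. \textbf{27} (2006), 496--512.

\bibitem{Do17} J. Dousse, \emph{A generalisation of a second partition theorem of Andrews to overpartitions}, J. Combin. Theory Ser. A \textbf{145} (2017), 101--128.

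\bibitem{Do16} J. Dousse, \emph{Unification, refinements and companions of generalisations of Schur's theorem}, arXiv:1606.09623.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{Ko} I. Konan, \emph{Weighted words at degree two, I: Bressoud's algorithm as an energy transfer}, arXiv:2001.10927.

\bibitem{LW} J. Lepowsky and R. L. Wilson, \emph{The structure of standard modules, I: Universal algebras and the Rogers--Ramanujan identities}, Invent. Math. \textbf{77} (1984), 199--290.

\bibitem{Lo05} J. Lovejoy, \emph{A theorem on seven-colored overpartitions and its applications}, Int. J. Number Theory \textbf{1} (2005), 215--224.

\bibitem{Lo17} J. Lovejoy, \emph{Asymmetric generalizations of Schur's theorem}, in: Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series, Springer, 2017, 463--476.

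\bibitem{RW} J. B. Remmel and A. T. Wilson, \emph{An extension of MacMahon's equidistribution theorem to ordered set partitions}, arXiv:1408.5817.

\bibitem{Schur} I. Schur, \emph{Zur additiven Zahlentheorie}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

\bibitem{St} R. P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc. \textbf{119} (1972).

\bibitem{Ve} L. Velenik, \emph{An iterative-bijective approach to asymmetric generalizations of Schur's theorem}, arXiv:2510.00846.

\bibitem{Wi} A. T. Wilson, \emph{An extension of MacMahon's equidistribution theorem to ordered multiset partitions}, arXiv:1508.06261.

\end{thebibliography}

\end{document}
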